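\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Si}{\Sigma}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\kk}{{\mathbf k}}

\title[Even curves on rational surfaces]{Even curves on rational surfaces in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every characteristic, exactly which lists of negative self-intersection numbers force an even set of disjoint smooth rational curves on a rational surface $X$ to lie in the fibres of a ruling. We also show that any reduced curve $B$ which is divisible by $2$ in $\Pic(X)$ and satisfies $B(2K_X+B)\le -24$ lies in the fibres of a ruling. This bound is sharp.
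\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective rational surface over an algebraically closed field $\kk$ of characteristic $p\ge 0$. A reduced curve $B$ on $X$ is {\it even} if $B\equiv 2L$ for some divisor $L$. We define the {\it weight} of $B$ as
\[
w(B):=-B(2K_X+B).
\]
It is a multiple of $8$, because the Riemann--Roch theorem gives
\begin{equation}\label{chi}
\chi(-L)=1-\frac{w(B)}{8}.
\end{equation}
If $B$ is a sum of disjoint smooth rational curves $B_1,\ldots,B_r$, we speak of an {\it even set}. In this case the numbers $B_i^2=2LB_i$ are even and $w(B)=\sum (B_i^2+4)$. For instance, an even set of $\nu$ nodal curves has weight $2\nu$.

Even curves are easily produced from a ruling $g:X\to\pp^1$: take an even number $s>0$ of distinct fibres, and add up their components of odd multiplicity. We call the curves obtained in this way {\it standard}. They have weight $4s$, and they are precisely the even curves contained in fibres of a ruling (Lemma \ref{vertical}).

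For $p\ne2$, every even set of $\nu$ nodal curves is standard. This is due to Dolgachev, Mendes Lopes and Pardini \cite[Theorem 3.2]{dmp} for $\nu\ge8$, and to Calabri, Ciliberto and Mendes Lopes \cite[Theorem 1.1]{ccm} for $\nu=4$. Both proofs use the smooth double cover branched on the even set, which is not available if $p=2$. Even sets of $(-4)$-curves, which have weight $0$ and behave quite differently, were studied over $\mathbb C$ by Mart\'\i\ S\'anchez \cite{ms}.

Here we remove the assumption on the characteristic, and we allow arbitrary even curves, possibly singular and with components of any genus and self-intersection.

\begin{thm}\label{TM}
An even curve $B$ on a smooth rational surface is standard in each of the following cases:
\begin{enumerate}[(a)]
\item $B$ is an even set of four nodal curves, and $p$ is arbitrary;
\item $w(B)\ge16$, the components of $B$ are rational, and $p\ne2$;
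\item $w(B)\ge 24$, and $p$ is arbitrary.
\end{enumerate}
\end{thm}

In every characteristic there are even curves of weight $16$ which are not standard (see Section \ref{examples}), so (c) is sharp. For even sets of negative curves much more is true: no list of self-intersection numbers can be added to Theorem \ref{TM}. Since standard curves have positive weight, this is the content of the next statement.

\begin{thm}\label{sharp}
Fix $\kk$, and let $b_1,\ldots,b_r$ be negative even integers such that $w:=\sum(b_i+4)$ is a positive multiple of $8$. The following are equivalent:
\begin{enumerate}[(i)]
\item on smooth rational surfaces over $\kk$, all even sets $B_1+\cdots+B_r$ with $B_i^2=b_i$ are standard;
\item $(b_1,\ldots,b_r)=(-2,-2,-2,-2)$, or $w=16$ and $p\neq2$, or $w\ge24$.
\end{enumerate}
\end{thm}

We do not classify the even sets which are not standard, but we can recognize them. For a smooth even curve $B$ on $X$, consider the following two operations, which we call {\it reductions}:
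\begin{enumerate}
\item[(R1)] contract a $(-1)$-curve $E$ disjoint from $B$;
\item[(R2)] given a $(-1)$-curve $E$ with $EB=2$ and a nodal component $N_1$ of $B$ with $EN_1=1$, contract $E$ and then $N_1$.
\end{enumerate}
The image of $B$ is again a smooth even curve, of the same weight. We say that $B$ is {\it exceptional} if a (possibly empty) sequence of reductions takes it to an even set of eight nodal curves on a weak del Pezzo surface of degree $1$. Such surfaces exist only for $p=2$; they are described by Kawakami and Nagaoka in \cite{kn}.

\begin{thm}\label{criterion}
An even set $B=B_1+\cdots+B_r$ on a smooth rational surface $X$ is standard if and only if $B_i^2\le0$ for all $i$, $|2K_X+B|=\emptyset$, and $B$ is not exceptional.
\end{thm}

For nodal curves we get a complete description.

\begin{cor}\label{nodes}
Let $N_1+\cdots+N_\nu$ be an even set of nodal curves on a smooth rational surface $X$. Then exactly one of the following holds:
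\begin{enumerate}[(i)]
\item the $N_i$ lie in $\nu/2$ fibres of a ruling, each of the form $N_k+2\Gamma+N_l$ with $\Gamma^2=K_X\Gamma=-1$;
\item $p=2$, $\nu=8$, and there is a birational morphism from $X$ to a weak del Pezzo surface of degree $1$ which is an isomorphism near the $N_i$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $B=\sum N_i$. Since $(2K_X+B)N_i<0$ and $|2K_X|=\emptyset$, we have $|2K_X+B|=\emptyset$. So $B$ is either standard or exceptional, and not both. A reduction (R2) would create a component of self-intersection $0$, which no further reduction contracts or makes nodal. Hence $B$ is exceptional exactly in case (ii). If $B$ is standard, it lies in $\nu/2$ fibres. Each of these is the sum of $k>0$ of the $N_i$ and of a divisor $2\Gamma$, with $K_X\Gamma=-1$ and $2\Gamma^2=-k$. Thus $k\ge2$ for all these fibres, and so $k=2$.
\end{proof}

The main novelty is the case $p=2$. For $p=0$ and $B$ smooth, Theorem \ref{TM}(c) follows quickly from Castelnuovo's theorem that a surface with $\chi<0$ is ruled. For $p\neq 2$ we argue in the same spirit, using the double cover as in \cite{dmp} together with a theorem of Gu \cite{gu}. For $p=2$ the cover is inseparable, and in our situation it is not normal. Inspired by Ekedahl's use of inseparable covers \cite{ek}, we study the canonical class of its normalization. A counterexample to Theorem \ref{TM}(c) gives a large linear system on the normalization whose sections all satisfy one linear relation over the subfield of squares, and we prove that this is impossible.

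Section \ref{even} contains the reduction to minimal pairs. It is a characteristic free version, carried out on the quotient, of the approach to involutions through Mori theory of \cite{bb} and \cite{zhang}. Section \ref{linear} contains the result on linear systems, and Section \ref{covers} deals with double covers. The theorems are proved in Sections \ref{proofs} and \ref{examples}. The condition on $|2K_X+B|$ in Theorem \ref{criterion} is analogous to the one of Kumar and Murthy \cite{km} for a single rational curve.

\subsection*{Notation and conventions.}
Surfaces are projective. A {\it curve} is a non-zero effective divisor, and an {\it irreducible} curve is understood to be reduced. Smooth curves may be disconnected. We write $\equiv$ for linear and $\sim$ for numerical equivalence, $\rho$ for the Picard number, and $\chi(D)$ for $\chi(\OO(D))$. A {\it $(-n)$-curve} is a smooth irreducible rational curve of self-intersection $-n$; it is {\it nodal} if $n=2$. A {\it ruling} is a fibration over $\pp^1$ whose general fibre is a smooth rational curve. A divisor is {\it vertical} if its support lies in fibres. A smooth surface is {\it weak del Pezzo} of degree $K^2$ if $-K$ is nef and big.

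For a smooth even curve $B$ on $X$ we always write
\[
B=N+B',\qquad A:=K_X+\tfrac12B',
\]
where $N=N_1+\cdots+N_\nu$, $\nu\ge0$, is the sum of the nodal components of $B$. The pair $(X,B)$ is {\it minimal} if it admits no reduction.

\section{Some properties of even curves}\label{even}

Throughout this section $B\equiv 2L$ is an even curve on a smooth rational surface $X$.

Let $\sigma:\tilde X\to X$ be the blow-up of a point where $B$ has multiplicity $2m$ or $2m+1$, with exceptional curve $E$. Then $\tilde B:=\sigma^*B-2mE$ is an even curve, and
\begin{equation}\label{blow}
w(\tilde B)=w(B)+4m(m-1).
\end{equation}
Finitely many such steps make $B$ smooth: first make its total transform a divisor with simple normal crossings, then blow up the remaining double points.

Suppose now that $B$ is smooth, and let $\sigma:(X,B)\to(\bar X,\bar B)$ be a reduction. In case (R1), $\sigma^*\bar B=B$. In case (R2), $E$ meets one further component $B_1$ of $B$, transversally at one point. Its image $\bar B_1$ is smooth, $\bar B_1^2=B_1^2+2$, and
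\begin{equation}\label{R2}
\sigma^*\bar B_1=B_1+N_1+2E,\quad \sigma^*\bar B=B+2E,\quad K_X=\sigma^*K_{\bar X}+N_1+2E.
\end{equation}
So in both cases $\bar B$ is smooth and even, and
\[
w(\bar B)=w(B),\qquad h^0(2K_{\bar X}+\bar B)=h^0(2K_X+B).
\]
Moreover, if $\bar B$ is vertical for a ruling, so is $B$.

\begin{lem}\label{negative}
Assume that $B$ is smooth.
\begin{enumerate}[(i)]
\item An irreducible curve $E$ with $E^2<0$ and $AE<0$ is a $(-1)$-curve, not contained in $B$, with $EB'\le1$.
\item Let $F$ be the fibre class of a ruling, with $NF=0$ and $AF<0$. Then a reduction can be performed inside any reducible fibre.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $AN_i=0$. If $C$ is a component of $B'$ with $C^2<0$, then $2AC=4p_a(C)-4-C^2\ge0$, since $C^2$ is even and $C$ is not nodal. So $E$ is not in $B$. Hence $K_XE<0$, and the assertion follows.

(ii) A reducible fibre has a component $E$ as in (i). Since the fibres of a ruling have simple normal crossings, both before and after the contraction of $E$, we have $EN\le2$, and $EN_i\le1$ for all $i$. As $EB\le 3$ is even, either $EB=0$, or $EB=2$ and $EN_i=1$ for some $i$.
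\end{proof}

\begin{lem}\label{vertical}
If $B$ is vertical for a ruling, then it is the sum of the components of odd multiplicity of $s$ distinct fibres, where $s$ is even and $w(B)=4s$.
\end{lem}

\begin{proof}
The divisor $L$ has degree $0$ on the generic fibre, so we may take it vertical. Then $B-2L$ is the divisor of a rational function coming from $\pp^1$, and the required fibres lie over the points where this function has odd order. Their number $s$ is even.

The singular points of $B$ are ordinary double points, so by \eqref{blow} we may assume $B$ smooth when computing $w(B)$. By Lemma \ref{negative}(ii) we may then assume that all fibres are irreducible, and in that case $w(B)=4s$ is clear.
\end{proof}

\begin{lem}\label{descent}
In the situation of \eqref{blow}, if $\tilde B$ is standard and $w(B)\ge16$, then $B$ is standard.
\end{lem}

\begin{proof}
Write $F_1+\cdots+F_s=\tilde B+2\Gamma$, where the $F_j$ are distinct fibres of a ruling $g:\tilde X\to\pp^1$. It is enough to show that $e:=EF_1$ vanishes, for then $g$ descends to $X$. Suppose $e>0$. Then $E$ is not in $\tilde B$, and $E\tilde B=2m$. By \eqref{blow},
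\[
s\ge 4+m(m-1)>\max\{2m,\,m+2\}.
\]

If $p\ne2$, let $T$ be the double cover of $\pp^1$ branched at the points $g(F_j)$. It has genus $s/2-1\ge1$. It is dominated by the normalization of $E\times_{\pp^1}T$, which is a double cover of $E$ with at most $2m$ branch points. Hence $s\le 2m$, a contradiction.

Let $p=2$. If $e=1$, then $E$ meets $\tilde B$ on each $F_j$, and again $s\le2m$. Let $e\ge2$. Since squares have zero differential, the map $g^*\Omega^1_{\pp^1}\to\Omega^1_{\tilde X}$ vanishes along $2\Gamma$. So there is a non-zero map $\OO_E(2\Gamma-2F_1)\to\Omega^1_{\tilde X}|_E$. The target is an extension of line bundles of degrees $-2$ and $1$. Therefore $(s-2)e-2m\le1$, which gives $s\le m+2$, a contradiction.
\end{proof}

For a smooth curve $D$ on $X$, let $V(D)$ be the set of the divisors $0\le D'\le D$ which are divisible by $2$ in $\Pic(X)$. It is a group under addition modulo $2$; for nodal curves it is the binary code used in \cite{dmp}.

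\begin{lem}\label{78}
Let $X$ be a weak del Pezzo surface of degree $9-\nu$ containing $\nu$ disjoint nodal curves, with sum $N$. Then $\nu\in\{0,1,7,8\}$. If $\nu\ge7$, then $V(N)$ has order $2^{\nu-4}$, $p=2$, and no curve in $|-K_X|$ is smooth.
\end{lem}

\begin{proof}
This is known (cf.\ \cite{kn}); we include a short proof. The $N_i$ and $K_X$ span a sublattice of finite index of the unimodular lattice $\Pic(X)$. So $2^\nu(9-\nu)$ is a square, which gives the first assertion. If $\nu\ge7$, then $K_X$ is primitive and $K_X^\perp$ has discriminant $\pm(9-\nu)$. So $V(N)\cong K_X^\perp/\langle N_1,\ldots,N_\nu\rangle$ has order $2^{\nu-4}$.

It follows that $V:=V(N_1+\cdots+N_7)$ has order at least $8$. A non-zero element of $V$ is a sum of four nodal curves; let it be equivalent to $2M$. It is reduced and does not move, so $h^0(M)=0$, and hence $h^0(K_X+M)=0$. Also $h^2(K_X+M)=0$, and $\chi(K_X+M)=0$ by \eqref{chi}. Thus $h^1(K_X+M)=0$.

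There are irreducible curves $C\in|-K_X|$ (see \cite{dem}), and any smooth member is one of them. For such a curve we obtain $h^0(\OO_C(M))=0$. As $C$ is disjoint from $N$, sending $2M$ to $\OO_C(M)$ embeds $V$ in $\Pic^0(C)$. So $\Pic^0(C)$ contains $(\Z/2)^3$, which is possible only if $p=2$ and $C$ is cuspidal.
\end{proof}

\begin{prop}\label{minimal}
If $B$ is smooth and $(X,B)$ is minimal, then one of the following occurs:
\begin{enumerate}[(i)]
\item $A$ is nef;
\item $\rho(X)\le2$, and $B$ is standard or has weight $8$;
\item $p=2$, $X$ is a weak del Pezzo surface of degree $1$, and $B$ consists of eight nodal curves.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta:X\to\Si$ be the contraction of $N$. The surface $\Si$ is projective and $\Q$-factorial, and $A=\eta^*A_\Si$ with $A_\Si=K_\Si+\frac12\eta_*B'$. Assume that $A$ is not nef. The cone and contraction theorems hold for $\Q$-factorial log surfaces in any characteristic (see \cite{fujino}, \cite{tanaka}). So there is an $A_\Si$-negative extremal contraction, whose target is a surface, a curve or a point.

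In the first case, let $E\subset X$ be the strict transform of the contracted curve. Then $E^2+\frac12\sum(EN_i)^2<0$ and $AE<0$. By Lemma \ref{negative}(i), $E$ is a $(-1)$-curve with $EB'\le1$, and so $EN\le1$. Since $EB$ is even, $E$ gives a reduction, against minimality.

In the second case $X$ has a ruling whose fibre $F$ satisfies $NF=0$ and $AF<0$. By Lemma \ref{negative}(ii), $\rho(X)=2$. Moreover $BF\in\{0,2\}$. If $BF=0$, then $B$ is standard. If $BF=2$, then $LF=1$, so $\chi(-L)=0$ and $w(B)=8$.

In the third case $\rho(\Si)=1$ and $-K_\Si$ is ample, so Lemma \ref{78} applies. If $\nu=0$, then $B$ is a conic or a quartic in $\pp^2$, and $w(B)=8$. If $\nu=1$, then $X=\F_2$ and $B'\sim-\frac m2K_X$ with $m<4$. Here $m$ is an odd integer since $B$ is even, and $w(B)=2+2m(4-m)=8$. If $\nu\ge7$, then $B'\equiv-mK_X$ with $m\in\{0,1\}$. Since $|-K_X|$ has no smooth member, $B'=0$. Then $w(B)=2\nu$ forces $\nu=8$, and we are in case (iii).
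\end{proof}

\section{Linear systems in characteristic 2}\label{linear}

Let $p=2$ and let $S$ be a surface. The field $\kk(S)$ has degree $4$ over its subfield of squares $\kk(S)^2$. For a divisor $G$ on $S$ we regard $H^0(S,G)$ as a subset of $\kk(S)$.

\begin{prop}\label{span}
Assume that $p=2$ and that $\kk$ is uncountable. Let $G$ be a nef and big divisor on a smooth rational surface $S$, such that $K_SG\le-8$ and $G\ell\ge2$ for every irreducible curve $\ell$ with $h^0(\ell)\ge2$. Then $H^0(S,G)$ spans $\kk(S)$ over $\kk(S)^2$.
\end{prop}

\begin{proof}
The hypotheses persist if we blow up $S$ and pull back $G$. So we may assume that the moving part $|M|$ of $|G|$ has no base points. Let $\phi:S\to\pp^n$ be the corresponding morphism and put $d=M^2$. By the Riemann--Roch theorem,
\begin{equation}\label{bound}
d\le GM\le G^2\le 2n-8 .
\end{equation}
If $\phi(S)$ were a curve, we would have $M\equiv n\ell$ with $\ell$ as in the statement, and $GM\ge2n$. So $\phi(S)$ is a surface. Its degree is at least $n-1$, hence $\phi$ is birational by \eqref{bound}.

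A general $C\in|M|$ is then irreducible (for the Bertini theorems used here see \cite[Th\'eor\`eme 6.3]{jou}). Put $\gamma:=p_a(C)=h^0(K_S+M)$. Since $h^0(\OO_C(M))=n>d/2+1$, Clifford's theorem shows that $\OO_C(M)$ is non-special. So $n=d+1-\gamma$, and \eqref{bound} yields
\begin{equation}\label{large}
n\ge\gamma+7,\qquad d\ge2\gamma+6 .
\end{equation}
In particular $\phi$ embeds $C$. As $C$ is the pull-back of a hyperplane, $\phi$ is unramified at all points of $C$. By Bertini's theorem for unramified maps, the general $C$ is smooth.

If $\gamma=0$, then $\phi(S)$ has degree $n-1\ge6$. So it is a cone over a rational normal curve or a smooth rational normal scroll (see \cite{eh}). In the first case $M-d\ell$ is effective, where $\ell$ is the strict transform of a general line of the cone. Then $GM\ge 2n-2$, against \eqref{bound}. In the second case $H^0(S,G)$ contains non-zero functions $u,ux,uy,uxy$ with $\kk(S)=\kk(x,y)$, and we are done.

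From now on $\gamma\ge1$. Choose a very general point $P\in S$. Then $P$ lies on no irreducible curve of negative self-intersection, $\phi$ is an isomorphism over a neighbourhood of $\phi(P)$ in $\phi(S)$, and the general $C\in|M|$ through $P$ is smooth and irreducible. Let $x,y$ be local coordinates at $P$, and let $\zeta$ be the subscheme of length $4$ defined by $(x^2,y^2)$. By Nakayama's lemma, applied to $\OO_{S,P}$ as a module over its subring of squares, it suffices to show that $H^0(S,M)\to H^0(\OO_\zeta(M))$ is onto.

Suppose that it is not. Since $\phi$ is an embedding at $P$, this map has rank $3$. Its kernel corresponds to the system $\Lambda$ of all the curves of $|M|$ which are singular at $P$. For $C$ general through $P$, the system $\Lambda$ cuts on $C$ the series $2P+|M_{|C}-2P|$, and $M_{|C}-2P$ is very ample by \eqref{large}.

Let $Z$ be the fixed part of $\Lambda$. We claim that $MZ=0$. Otherwise, take a component $\ell$ of $Z$ with $M\ell>0$. It meets the general $C$ through $P$ only at $P$, so $\phi(\ell)$ is a line through $\phi(P)$. Then $\ell$ is a smooth rational curve with $M\ell=1$ and $\ell^2\ge0$. Thus $\ell$ is nef and $(K_S+M)\ell<0$, against $\gamma\ge1$. This proves the claim. By the index theorem, $P\notin Z$ and $h^0(Z)=1$.

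The map defined by $\Lambda$ embeds $C$. Its image is a surface, since the rational surface $S$ cannot dominate a curve of genus $\gamma$. So a general member of $\Lambda$ has the form $\Delta=\Gamma+Z$, where $\Gamma$ has irreducible support. Moreover $\Gamma$ is reduced, because it cuts a non-zero reduced divisor on $C\setminus\{P\}$.

We finish with a duality argument borrowed from the curve embedding theorem of \cite{cfhr}. We have $\zeta\subset\Delta$; let $\mathcal I\subset\OO_\Delta$ be its ideal. Since $H^0(S,M)\to H^0(\OO_\Delta(M))$ is onto, $h^0(\mathcal I(M))=n-3$, and the map $H^1(\mathcal I(M))\to H^1(\OO_\Delta(M))$ is not injective. By duality there is a homomorphism
\[
\psi:\mathcal I(M)\to\omega_\Delta
\]
which does not extend to $\OO_\Delta(M)$. Then $\psi$ is not zero near $P$, and so it is not zero at the generic point of $\Gamma$. A global section killed by $\psi$ therefore vanishes on $\Gamma$. It lifts to an element of $H^0(S,M-\Gamma)=H^0(S,Z)$, that is, to a multiple of the equation of $\Delta$, and hence it is zero. Thus
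\[
n-3\le h^0(\omega_\Delta)=h^0(K_S+M)=\gamma,
\]
contradicting \eqref{large}.
\end{proof}

\section{Even curves and double covers}\label{covers}

In this section we bound the weight in case (i) of Proposition \ref{minimal}.

\begin{prop}\label{nef}
Let $B\equiv2L$ be a smooth even curve on a smooth rational surface $X$, and assume that $A$ is nef. Then $w(B)\le16$. If $p\ne2$ and the components of $B$ are rational, then $w(B)\le8$.
\end{prop}

Note that $B'\neq0$, because $K_X$ is not nef. We use the classification of surfaces in any characteristic (see \cite{badescu}), and we refer to \cite[Chapters 0 and V]{cd} for flat double covers and for fibrations of genus one.

\subsection{The case $p\ne2$.}
Assume $w(B)\ge16$. We have to show that $w(B)=16$ and that $B$ has an irrational component.

Let $Y\to X$ be the smooth double cover branched on $B$, and let $Y\to S$ be the contraction of the $(-1)$-curves lying over the $N_i$. The divisors $K_S$ and $A$ have the same pull-back to $Y$, so $K_S$ is nef. Moreover
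\[
\chi(\OO_S)=2-w(B)/8\le0 .
\]
For $p\ne2$, surfaces of general type have $\chi>0$. This is classical for $p=0$, and it is proved in \cite{gu} for $p\ge3$. So $\kappa(S)\in\{0,1\}$ and $K_S^2=0$, and the Euler number is $e(S)=12\chi(\OO_S)\le0$. Since $B'$ embeds in $S$, it suffices to prove that $e(S)=0$ and that $S$ contains no smooth rational curve.

\subsubsection{Claim: if $\kappa(S)=1$, the canonical fibration $S\to T$ is not quasi-elliptic.}
Otherwise all its fibres $F_v$ are of additive type, so $e(F_v)\ge2$, and
\[
e(S)=4-4q+\sum_v\bigl(e(F_v)-2\bigr),
\]
where $q$ is the genus of $T$. In particular $q\ge1$. The covering involution $\iota$ acts on $T$ with rational quotient, hence with $2q+2$ fixed points. Let $v$ be one of them, and let $t$ be a local parameter at $v$ with $\iota^*t=-t$.

Suppose that $F_v$ is of type II or III. The singular point of its support is fixed by $\iota$, and the leading form of $t$ at this point is an even power of a linear form $y$. Then $\iota^*y=\pm y$, so this leading form is invariant, against $\iota^*t=-t$. Thus $F_v$ is of another additive type, and $e(F_v)\ge4$. We get $e(S)\ge4-4q+2(2q+2)=8$, a contradiction.

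\subsubsection{Claim: $e(S)=0$ and $S$ contains no smooth rational curve.}
If $\kappa(S)=0$, then $e(S)=0$, and either $S$ is abelian or $b_1(S)=b_2(S)=2$. If $\kappa(S)=1$, the fibration $S\to T$ is elliptic and $e(S)\ge\sum e(F_v)\ge0$. So $e(S)=0$ and every fibre is a multiple of a smooth elliptic curve. If there is a rational curve on $S$, it dominates $T$. Then $T=\pp^1$ and $b_1(S)\le2$, and $e(S)=0$ gives again $b_1(S)=b_2(S)=2$.

Hence, if $R\subset S$ is a smooth rational curve, then $b_1(S)=b_2(S)=2$. The Albanese map of $S$ is onto an elliptic curve and contracts $R$. As $\rho(S)\le2$, this forces $R^2=0$. But $R^2=-2-K_SR<0$.

This proves Proposition \ref{nef} for $p\ne2$.

\subsection{The case $p=2$.}
We assume $w(B)\ge24$ and seek a contradiction. Extending $\kk$, we may suppose that it is uncountable.

Let $f\in\kk(X)$ have divisor $B-2L$. Locally $f=t/l^2$, where $t$ and $l$ are equations of $B$ and $L$. Consider the rational $1$-form $\omega:=df/f=dt/t$. Let $\pi:Y\to X$ be the normalization of $X$ in $\kk(X)(\sqrt f)$, and let $S\to Y$ be the minimal resolution. The map $\pi$ is flat of degree $2$, so $\pi_*\OO_Y/\OO_X$ is invertible.

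\subsubsection{Claim: the divisorial part of the zeros of the local forms $dt$ is $2D$, where $D\ge0$ is disjoint from $B$. Moreover $\pi_*\OO_Y/\OO_X\cong\OO_X(D-L)$, and if $\alpha+\beta\sqrt f$, with $\alpha,\beta\in\kk(X)$, is a local section of $\pi_*\OO_Y$, then $\alpha$ is a local section of $\OO_X(D)$.}\label{c:D}
Let $x,y$ be local coordinates at a general point of an irreducible curve $C=\{x=0\}$. Write $t=a^2+b^2x+c^2y+e^2xy$ with $a,b,c,e$ regular, so that
\[
dt=(b^2+e^2y)\,dx+(c^2+e^2x)\,dy .
\]
Let $\mu$ be the least of the orders of $b,c,e$ along $C$. Since $y$ is not a square on $C$, the form $dt$ has order exactly $2\mu$ along $C$. This defines $D$; it is well defined off $B$ because $\omega$ is. Since $B$ is smooth, $dt$ does not vanish at any point of $B$, and so $D\cap B=\emptyset$. Note also that $t=a^2+x^{2\mu}t'$ with $t'$ regular.

If $\alpha+\beta\sqrt f$ is regular on $Y$, then $\alpha^2+(\beta/l)^2t$ is regular on $X$, and so is its differential $(\beta/l)^2dt$. So $\beta/l$, and then also $\alpha$, are sections of $\OO_X(D)$. Taking the coefficient $\beta$ gives an injection of invertible sheaves $\pi_*\OO_Y/\OO_X\to\OO_X(D-L)$. The sections $\sqrt{t'}=(a+l\sqrt f)/x^\mu$ show that it is onto in codimension one, hence an isomorphism.

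\medskip
Since $DL=0$, we deduce from this claim and \eqref{chi} that
\begin{equation}\label{Y}
K_Y\equiv\pi^*(K_X+L-D),\qquad \chi(\OO_Y)=\chi(D)+1-\frac{w(B)}8 .
\end{equation}

\subsubsection{Claim: $\chi(D)\ge3$.}
We have $\kk(S)\subset\kk(X)^{1/2}$, so $S$ is unirational and $b_1(S)=0$. Either $S$ is rational, or its minimal model has $K^2\ge0$ and positive Euler number. By Noether's formula, $\chi(\OO_S)\ge1$ in both cases. Since $\chi(\OO_Y)\ge\chi(\OO_S)$, the claim follows from \eqref{Y}.

\medskip
Choose $H$ minimal among the divisors with $0\le H\le D$ and $\chi(H)\ge3$. Let $G$ be the pull-back of $H$ to $S$.

\subsubsection{Claim: $H$ is nef, $K_XH\ge0$, $H^2\ge4$ and $K_SG\le-8$.}\label{c:H}
If $C$ is a component of $H$ with $HC<0$, then
\[
\chi(H-C)=\chi(H)-HC+p_a(C)-1\ge\chi(H),
\]
against minimality. So $H$ is nef. As $H$ is disjoint from $B$, we have $K_XH=AH\ge0$. The inequality $\chi(H)\ge3$ reads $H^2\ge K_XH+4$. Finally, by \eqref{Y},
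\[
K_SG=2(K_X-D)H\le2(K_X-H)H\le-8 .
\]

\subsubsection{Claim: $S$ is rational and $h^0(K_X+B)=0$.}\label{c:rat}
Since $G$ is nef and $K_SG<0$, the surface $S$ is ruled. It is rational because $b_1(S)=0$. Over a neighbourhood of $B$ the surface $Y$ is smooth, with local equation $z^2=t$, and the curve $B_S=\{z=0\}$ is isomorphic to $B$. From $(K_S+B_S)G=K_SG<0$ we get $h^0(K_S+B_S)=0$. Both $X$ and $S$ being rational,
\[
h^0(K_X+B)=h^0(\omega_B)=h^0(K_S+B_S)=0 .
\]

\subsubsection{Claim: $G\ell\ge2$ for every irreducible curve $\ell$ on $S$ with $h^0(\ell)\ge2$.}\label{c:pencil}
The index theorem gives $G\ell>0$. Suppose $G\ell=1$. The push-forward $F$ of $\ell$ to $X$ satisfies $HF=1$, so it is an irreducible curve, and it moves in a linear system. Since $H^2\ge4$, the index theorem gives $F^2=0$. So $F$ is a fibre of a fibration $X\to\pp^1$.

By the Riemann--Roch theorem and Claim \ref{c:H}, $|K_X+H|\ne\emptyset$. Hence $K_XF\ge-1$ and $p_a(F)\ge1$. A general fibre then carries no base point free series of degree $1$, so the moving part of $|H|$ is vertical. As $h^0(H)\ge\chi(H)\ge3$, the divisor $H$ contains a whole fibre $F_0$. In particular $B$ is vertical. Now $\chi(H-F_0)=\chi(H)+p_a(F)-2$, and the minimality of $H$ forces $p_a(F)=1$.

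It follows that $K_X\equiv R$ for some vertical divisor $R$. Moreover $A$ is nef and $AF=0$, so $A$ is numerically a multiple of $F$. By Zariski's lemma the vertical divisor $B'+2R\equiv2A$ equals $\sum m_vF_v$, where the $F_v$ are fibres and $m_v\in\Q$. One component of $H$ is a section of the fibration. It meets each $F_v$ in a component of multiplicity $1$, which is not in $B'$ because $H\cap B=\emptyset$. So every $m_v$ is an even integer. This is absurd, since $B'$ is reduced and non-zero.

\subsubsection{Claim: $H^0(S,G)\subset\kk(S)^2+\kk(X)\sqrt f$.}\label{c:relation}
Let $\alpha+\beta\sqrt f$ be an element of $H^0(S,G)=H^0(X,\pi_*\OO_Y(H))$. By Claim \ref{c:D}, $\alpha\in H^0(X,D+H)\subset H^0(X,2D)$. So locally $\alpha=\alpha'/\delta^2$, where $\alpha'$ is regular and $\delta$ is an equation of $D$. Since $p=2$, we have $d\alpha=d\alpha'/\delta^2$. As $dt/\delta^2$ is regular,
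\[
d\alpha\wedge\omega=\frac1t\,d\alpha'\wedge\frac{dt}{\delta^2}
\]
is a global section of $K_X+B$. It vanishes by Claim \ref{c:rat}.

The functions $\alpha$ with $d\alpha\wedge df=0$ form a proper subfield of $\kk(X)$ containing $\kk(X)^2(f)$. Since $\kk(X)$ has degree $2$ over the latter, we conclude that $\alpha\in\kk(X)^2(f)=\kk(S)^2$.

\medskip
The space in Claim \ref{c:relation} has dimension $3$ over $\kk(S)^2$, so $H^0(S,G)$ does not span $\kk(S)$. By Claims \ref{c:H}, \ref{c:rat} and \ref{c:pencil}, this contradicts Proposition \ref{span}. The proof of Proposition \ref{nef} is complete. \qed

\section{The proofs of Theorems \ref{criterion} and \ref{TM}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $B$ be standard, with respect to a ruling with fibre $F$. Then $B_i^2\le0$, and $|2K_X+B|=\emptyset$ because $(2K_X+B)F=-4$. Suppose that $B$ is also exceptional. Then $w(B)=16$, so $B$ lies in four fibres. By Lemma \ref{vertical}, every element of $V(B)$ is determined by an even number of these fibres, and so $V(B)$ has order at most $8$. On the other hand, for a reduction $(X,B)\to(\bar X,\bar B)$, pull-back modulo $2$ embeds $V(\bar B)$ in $V(B)$; see \eqref{R2}. So $V(B)$ has order at least $16$ by Lemma \ref{78}, a contradiction.

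Conversely, assume the three conditions. Perform reductions until a minimal pair $(\bar X,\bar B)$ is reached, and let $\bar B'$, $\bar A$ be the corresponding divisors. Then $|2\bar A|=\emptyset$, since $|2K_{\bar X}+\bar B|=\emptyset$.

Suppose that $\bar A$ is nef. Then $\bar B'\ne0$, so $K_{\bar X}-2\bar A=-\bar A-\frac12\bar B'$ is not effective, and
\[
h^0(2\bar A)\ge\chi(2\bar A)=1+\bar A\bigl(\bar A+\tfrac12\bar B'\bigr)\ge1,
\]
a contradiction. As $B$ is not exceptional, Proposition \ref{minimal} gives $\rho(\bar X)\le2$.

The negative section of a surface $\F_e$ is not even, so $\bar B$ has a component with non-negative self-intersection. The strict transform of this component on $X$ has even self-intersection $\le0$, and each reduction raises this number by $0$ or $2$. So at some stage the even curve has a smooth rational component of self-intersection $0$. This is a fibre of a ruling, and the other components, being disjoint from it, are vertical. Hence $B$ is vertical for a ruling of $X$, and it is standard by Lemma \ref{vertical}.
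\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
Case (a) is contained in Corollary \ref{nodes}, which was deduced from Theorem \ref{criterion}.

In cases (b) and (c), blow up as in \eqref{blow} until the even curve is smooth. The weight does not decrease and the new components are rational, so the hypotheses are preserved. By Lemma \ref{descent} we may therefore assume that $B$ is smooth. Reductions also preserve the hypotheses, and $B$ is standard if its image is. So we may assume that $(X,B)$ is minimal.

Now apply Proposition \ref{minimal}. Case (i) is excluded by Proposition \ref{nef}. Case (iii) has $p=2$ and $w(B)=16$, which is allowed neither in (b) nor in (c). So we are in case (ii), and $B$ is standard because $w(B)\ne8$.
\end{proof}

\section{Examples and the proof of Theorem \ref{sharp}}\label{examples}

\subsection{Four nodal curves and a $(-4)$-curve, $p$ arbitrary.}\label{ex8}
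Let $X_0$ be the blow-up of $\pp^1\times\pp^1$, with affine coordinates $x,y$, at the four points of $\{0,\infty\}^2$, and let $E_1,\ldots,E_4$ be the exceptional curves. The strict transforms of the lines $x=0,\infty$ and $y=0,\infty$ form an even set $N$ of four nodal curves. For general binary quadratic forms $q_1,\ldots,q_4$, define $u:\pp^1\to X_0$ by
\[
x=\frac{q_1q_2}{q_3q_4},\qquad y=\frac{q_1q_3}{q_2q_4}.
\]
The image $C$ of $u$ is disjoint from $N$ and, with a suitable numbering, $u^*E_i$ is the divisor of $q_i$. The map $u$ is birational onto $C$, since otherwise the $q_i$ would lie in a pencil. Hence $C\equiv-2K_{X_0}$, so $C^2=16$ and $p_a(C)=5$.

We check that $C$ has no point of multiplicity $\ge3$. Such a point is not on the $E_i$, since $CE_i=2$. It gives a subscheme $\tau\subset\pp^1$ of length $3$ on which the $q_i$ are invertible and $x,y$ are constant. Fix $\tau$, supported at $j$ points. Restriction identifies the space of quadratic forms with $\OO_\tau$. The group $U=\OO_\tau^*/\kk^*$ has dimension $2$ and contains a torus of dimension $j-1$. If $a,b\in U$ are the classes of $q_1/q_4$ and $q_2/q_3$, the condition is $a=b$ and $a^2=1$. It has codimension at least $2+(j-1)$. As $\tau$ depends on only $j$ parameters, general $q_i$ satisfy it for no $\tau$.

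So $C$ is resolved by five blow-ups at double points, possibly infinitely near. On the resulting surface $X$ its strict transform $C'$ is a $(-4)$-curve with $C'\equiv-2K_X$. Then $B=N+C'$ is an even set of weight $8$ with $|2K_X+B|\ne\emptyset$.

\subsection{Eight nodal curves, $p=2$.}\label{ex16}
This example is known (cf.\ \cite{kn}). The cubics through the seven points of $\pp^2$ defined over the prime field are
\[
a\,yz(y+z)+b\,zx(z+x)+c\,xy(x+y)=0 .
\]
A general one is irreducible, with a double point at $(\sqrt a:\sqrt b:\sqrt c)$. Blow up the seven points and this double point. The strict transforms of the cubic and of the seven lines defined over the prime field are disjoint nodal curves. The union of these eight plane curves has degree $10$ and multiplicities $4,\ldots,4,2$, so we get an even set. It is not standard, because every class orthogonal to all its components is a multiple of $K$, and $K^2=1$. Hence it is exceptional, by Corollary \ref{nodes}.

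\subsection{Weight $16$, $p\ne2$.}
Let $T$ be an elliptic curve, and let $X$ be the minimal resolution of the quotient of $T\times\pp^1$ by $(z,t)\mapsto(-z,-t)$. It is a rational elliptic surface, and the eight exceptional curves form an even set. Adding two smooth elliptic fibres we get a smooth even curve of weight $16$ which is not standard. So the rationality of the components is needed in Theorem \ref{TM}(b). Together with \ref{ex16}, this shows that (c) is sharp for all $p$.

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{TM}, (ii) implies (i). Assume that (ii) fails. Then either $w=8$ and some $b_i$ is at most $-4$, or $w=16$ and $p=2$. Start from the even set of \ref{ex8} in the first case, and from that of \ref{ex16} in the second.

The inverse of (R2) can be applied to any component $B_1$ of an even set: blow up a point of $B_1$, and then the point where the exceptional curve meets the strict transform of $B_1$. By \eqref{R2} we get an even set of the same weight, in which $B_1^2$ has dropped by $2$ and one new nodal component has appeared.

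Using this operation, produce one component of self-intersection $b_i$ for each index $i$ with $b_i\le-4$. In the first case begin with the $(-4)$-curve; otherwise begin each time with a nodal component, and note that one is always available. The remaining components are nodal, and their number is determined by the weight. So the self-intersection numbers of the resulting even set $B$ are exactly $b_1,\ldots,b_r$. In the first case $|2K_X+B|\ne\emptyset$, and in the second $B$ is exceptional. By Theorem \ref{criterion}, $B$ is not standard.
\end{proof}

\begin{thebibliography}{99}

\bibitem{badescu} L.~B\u adescu, {\it Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem{bb} L.~Bayle, A.~Beauville, {\it Birational involutions of $\pp^2$}, Asian J. Math. {\bf 4} (2000), 11--17.

\bibitem{ccm} A.~Calabri, C.~Ciliberto, M.~Mendes Lopes, {\it Even sets of four nodes on rational surfaces}, Math. Res. Lett. {\bf 11} (2004), 799--808; arXiv:math/0407250.

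\bibitem{cfhr} F.~Catanese, M.~Franciosi, K.~Hulek, M.~Reid, {\it Embeddings of curves and surfaces}, Nagoya Math. J. {\bf 154} (1999), 185--220.

\bibitem{cd} F.~Cossec, I.~Dolgachev, {\it Enriques surfaces I}, Progress in Math. {\bf 76}, Birkh\"auser, 1989.

\bibitem{dem} M.~Demazure, {\it Surfaces de Del Pezzo II--V}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. {\bf 777}, Springer, 1980.

\bibitem{dmp} I.~Dolgachev, M.~Mendes Lopes, R.~Pardini, {\it Rational surfaces with many nodes}, Compositio Math. {\bf 132} (2002), 349--363; arXiv:math/0011087.

\bibitem{eh} D.~Eisenbud, J.~Harris, {\it On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 3--13.

\bibitem{ek} T.~Ekedahl, {\it Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES {\bf 67} (1988), 97--144.

\bibitem{fujino} O.~Fujino, {\it Minimal model theory for log surfaces}, Publ. RIMS {\bf 48} (2012), 339--371; arXiv:1001.3902.

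\bibitem{gu} Y.~Gu, {\it On algebraic surfaces of general type with negative $c_2$}, Compositio Math. {\bf 152} (2016), 1966--1998; arXiv:1412.0256.

\bibitem{jou} J.-P.~Jouanolou, {\it Th\'eor\`emes de Bertini et applications}, Progress in Math. {\bf 42}, Birkh\"auser, 1983.

\bibitem{kn} T.~Kawakami, M.~Nagaoka, {\it Pathologies and liftability of Du Val del Pezzo surfaces in positive characteristic}, Math. Z. {\bf 301} (2022), 2975--3017; arXiv:2008.07700.

\bibitem{km} N.~Mohan Kumar, M.~P.~Murthy, {\it Curves with negative self intersection on rational surfaces}, J. Math. Kyoto Univ. {\bf 22} (1982/83), 767--777.

\bibitem{ms} M.~Mart\'\i\ S\'anchez, {\it Even sets of $(-4)$-curves on rational surface}, arXiv:1003.4648.

\bibitem{tanaka} H.~Tanaka, {\it Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. {\bf 216} (2014), 1--70; arXiv:1201.5699.

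\bibitem{zhang} D.-Q.~Zhang, {\it Automorphisms of finite order on rational surfaces}, with an appendix by I.~Dolgachev, J. Algebra {\bf 238} (2001), 560--589.

\end{thebibliography}

\end{document}
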